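\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\AAA}{\mathbb A}\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}\newcommand{\bk}{{\bf k}}\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\St}{\mathrm{St}}\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ind}{\mathrm{ind}}\newcommand{\Ind}{\mathrm{Ind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

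\begin{document}
\title[Congruences of local origin]{Klingen-Eisenstein congruences of local origin in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a cuspidal Hecke eigenform for $\Sp_{n-1}(\ZZ)$. Suppose that a large prime divides the Euler factor at $\ell$ of a critical standard $L$-value of $f$. The Bergstr\"om-Dummigan generalization of Harder's conjecture then predicts a congruence between the Klingen-Eisenstein lift of $f$ and a cusp form of the same weight and of $\ell$-power level. We prove this in every degree, for regular weights and odd $\ell$, and modulo the full power of the prime. No assumption is made on Fourier coefficients or on the residual Galois representation.
\end{abstract}
\maketitle

\section{Introduction}

According to Harder \cite{Ha}, large primes dividing critical values of an elliptic modular form should be moduli of congruences between Siegel cusp forms of degree two and an induced representation. Bergstr\"om and Dummigan \cite{BD} extended this prediction to the maximal parabolic subgroups of split reductive groups. Like the Bloch-Kato conjecture, their conjecture allows one to remove the Euler factors at a finite set $\Sigma$ of primes, at the price of letting the cusp form ramify at $\Sigma$. A prime can therefore divide the $L$-value for two reasons. It may divide the complete value, or it may divide one of the removed Euler polynomials. The congruences predicted in the second case are said to be of local origin.

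We describe the case treated here. Let $n\ge2$. Call a weight $\bk=(k_1,\dots,k_n)$ \emph{regular} if
\[k_1>k_2>\dots>k_n>n+1.\]
Let $k_n$ be even, and let $f$ be a cuspidal Hecke eigenform of weight $\bk'=(k_1,\dots,k_{n-1})$ for $\Sp_{n-1}(\ZZ)$. By its Klingen-Eisenstein lift $[f]^{\bk}$ we mean a holomorphic Hecke eigenform of weight $\bk$ for $\Sp_n(\ZZ)$ whose image under the Siegel operator is $f$. We assume that it exists, which is automatic when $k_n>2n$ because Klingen's series then converges. The relevant critical value is $L(m,f,\St)$ with $m=k_n-n+1$.

Congruences between Klingen-Eisenstein lifts and cusp forms were constructed by Katsurada and Mizumoto \cite{KM}. They are the main tool in the work of Atobe, Chida, Ibukiyama, Katsurada and Yamauchi \cite{A1,A2} on Harder's conjecture, and their Hermitian analogues play the same role in the work of Katsurada and Takeda \cite{KT}. In these papers one has to assume, or verify numerically, that some Fourier coefficient of a normalized Eisenstein series is nonzero modulo the prime; see also Takeda \cite{Ta}. Congruences of local origin are known for $\GL_2$ by Dummigan and Fretwell \cite{DF} and by Billerey and Menares \cite{BM}, where the Fourier coefficients are divisor sums. In degree two, examples of Eisenstein congruences of higher level were proved by computation in \cite{DPRT}.

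Our main result has no such non-vanishing assumption. Let $\OO$ be a sufficiently large $p$-adic valuation ring with uniformizer $\varpi$. Scale $f$ to be integral and nonzero modulo $\varpi$, and let $\delta\ge0$ be the least integer for which $\varpi^{\delta}[f]^{\bk}$ is integral.

\begin{theorem}[Theorem \ref{th.main} and Corollary \ref{cor.main}]\label{th.intro}
For every regular weight $\bk$ there is a constant $c(\bk)$ with the following property. Let $p>c(\bk)$, let $\Sigma$ be a nonempty finite set of odd primes different from $p$, and put
\[\nu=\delta+\sum_{\ell\in\Sigma}\ord_\varpi L_\ell(\ell^{-m},f,\St).\]
Then there is an integral cusp form of weight $\bk$, with level supported on $\Sigma$ and nonzero modulo $\varpi$, which is an eigenform modulo $\varpi^\nu$ with the same eigenvalues as $[f]^{\bk}$ outside $\Sigma\cup\{p\}$. In particular, if $\nu>0$, there is a cuspidal eigenform $H$ of this weight and level such that
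\[L_q(X,H,\St)\equiv L_q(X,f,\St)(1-q^{k_n-n}X)(1-q^{n-k_n}X)\]
modulo the maximal ideal of $\bar\ZZ_p$, for all primes $q\notin\Sigma\cup\{p\}$.
\end{theorem}

In this range, the conjecture of \cite{BD} for $f$ and a general $\Sigma$ is thus reduced to the case $\Sigma=\emptyset$. We do not prove that remaining case, which asks for a lower bound for $\delta$, and we do not prove Harder's original conjecture. We also say nothing about $\ell=2$ or about the Hecke operators at $p$. The constant $c(\bk)$ comes from a vanishing theorem of Lan and Suh \cite{LS}; every other step works for $p>2k_1$. Like \cite{A1}, we use Arthur's classification \cite{Ar}.

The Casselman-Shalika formula shows that a suitable twisted average of $\varpi^\delta[f]^{\bk}$ has all its constant terms divisible by $\varpi^\nu$. The difficulty is to show that this average is nonzero modulo $\varpi$. That is Theorem \ref{th.nonvanishing}, a statement of the same kind as Ihara's lemma (cf.\ \cite{DT,CHT}), but for Eisenstein series.

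To prove it we multiply the Eisenstein series by theta constants. We arrange for the product to be a cusp form of half-integral weight whose residual Galois representations have very large image. If the average vanished, then all products of this kind would satisfy one fixed Hecke relation at $\ell$ modulo $\varpi$. On the other hand they move freely in the Taylor-Wiles directions, and a dimension count shows that the two properties are incompatible.

Several ingredients are borrowed. The filtration in Section 3 is the local form of the unfolding of the integrals for $\Sp_n\times\GL_n$ in \cite{GPR}, and we use it as Chan and Savin \cite{ChS} use the Bernstein-Zelevinsky filtration. Forcing a large image by tame local conditions is an idea of Khare and Wintenberger, used for symplectic groups by Khare, Larsen and Savin \cite{KLS}. The dimension count is that of Taylor and Wiles \cite{TW}, in the form given to it by Kisin.

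Section 2 collects the facts on integral structures and Galois representations that we quote. Section 3 studies the tensor product of a local representation with the Weil representation. Section 4 computes constant terms. Section 5 contains the dimension count. Section 6 proves the non-vanishing theorem, and Section 7 deduces the main results.

\medskip
{\sc Notation.} We fix an odd prime $p$ and an isomorphism $\bar\QQ_p\cong\CC$. Let $E$ be a finite extension of the maximal unramified extension of $\QQ_p$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\kappa=\bar\FF_p$. It contains the roots of unity of order prime to $p$ and the square roots of all primes $q\ne p$. We write ${\bf e}(x)=\exp(2\pi\sqrt{-1}x)$, and $\psi$ is the character of $\AAA/\QQ$ with $\psi_\infty={\bf e}$. Frobenius elements are geometric, and $\chi$ is the cyclotomic character.

Put $G=\Sp_n\subset\GL_{2n}$, $G_q=G(\QQ_q)$ and $K_q=G(\ZZ_q)$. A tilde denotes the metaplectic double cover. We write
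\[m(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.\]
Let $T$ be the diagonal torus, and let $U$ consist of the $m(u)n(b)$ with $u$ upper unitriangular. It carries the generic character $\psi_U(m(u)n(b))=\psi(\sum_iu_{i,i+1}-b_{nn})$.

Let $q\ne p$, and let $V$ be a smooth representation of $G_q$ or $\widetilde G_q$ over $\OO$, $\kappa$ or $\CC$. We write $\Wh(V)$ for its $(U,\psi_U)$-coinvariants and $[v]$ for the class of $v$. The functor $\Wh$ is exact. For a compact open subgroup $U_0\subset U(\QQ_q)$, let $P(U_0)v$ be the average of $\psi_U(u)^{-1}uv$ over $U_0$. Then $[v]=0$ if and only if $P(U_0)v=0$ for some $U_0$, and in that case this holds for all larger $U_0$. Compact induction is denoted by $\ind$.

\section{Siegel modular forms}

From now on $\bk$ is regular and $p>2k_1$. Since $k_1\ge2n+1$, this gives $p>2(2n+1)$.

\subsection{Integral weight}
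Let $\varGamma(N)\subset\Sp_n(\ZZ)$ be the principal congruence subgroup. We give the representation of $\GL_n$ of highest weight $\bk$ the lattice spanned by bideterminants, as in \cite[Section 2]{A1}. Let $M_{\bk}(\OO)$ be the module of forms of weight $\bk$, on some $\varGamma(N)$ with $p\nmid N$, whose Fourier coefficients are $\OO$-integral.

By strong approximation these are automorphic forms on $G(\AAA)$ fixed by $K_p$. The module $M_{\bk}(\OO)$ is stable under $\Sp_n(\ZZ)$ by the $q$-expansion principle \cite[Chapter V]{FC}. It is visibly stable under the $\ZZ_{(p)}$-points of the Siegel parabolic subgroup. Hence it is an admissible representation of $G(\AAA_f^p)$.

We use the following theorem of Lan and Suh \cite[Theorem 8.13]{LS}. For each regular $\bk$ there is a constant $c(\bk)$, independent of the level, such that
\[H^1(X_\kappa,\mathcal V_{\bk}^{\rm sub})=0\qquad(p>c(\bk),\ N\ge3,\ p\nmid N).\]
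Here $X$ is a smooth projective toroidal compactification of the Siegel variety of level $N$, and $\mathcal V_{\bk}^{\rm sub}$ is the sheaf of cusp forms of weight $\bk$. We take $c(\bk)\ge2k_1$.

\begin{proposition}\label{prop.lift}
Let $p>c(\bk)$, and let $F\in M_{\bk}(\OO)$ have level $N\ge3$ prime to $p$. Suppose that, for every $g\in\Sp_n(\ZZ)$, the Fourier coefficients of $F|g$ of singular index are divisible by $\varpi^\nu$. Then $F$ is congruent modulo $\varpi^\nu$ to a cusp form of level $N$ in $M_{\bk}(\OO)$.
\end{proposition}
\begin{proof}
The reduction of $F$ is a section of $\mathcal V_{\bk}^{\rm sub}$ over $\OO/\varpi^\nu$. The obstruction to lifting it lies in $H^1(X_\OO,\mathcal V_{\bk}^{\rm sub})$, which vanishes by Nakayama's lemma.
\end{proof}

By an eigenform of level $N$ we mean an eigenvector for the spherical Hecke algebras of $G_q$ at all $q\nmid Np$. If its Satake parameters at $q$ are $\alpha_1,\dots,\alpha_n$, we put
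\[L_q(X,F,\St)=(1-X)\prod_i(1-\alpha_iX)(1-\alpha_i^{-1}X).\]
We consider the following property of an eigenform $F$.
\begin{itemize}
\item[(G)] There is a continuous representation $\rho_F:\Gal(\bar\QQ/\QQ)\to\GL_{2n+1}(\bar\QQ_p)$, unramified outside $Np$, with $\det(1-\rho_F(\Frob_q)X)=L_q(X,F,\St)$. It is crystalline at $p$ with Hodge-Tate weights $0$ and $\pm(k_i-i)$.
\end{itemize}
Cuspidal eigenforms of regular weight and level prime to $p$ satisfy (G) and are tempered, by \cite{Ar} and \cite[Theorem 2.1.1]{BLGGT}. Consequently $[f]^{\bk}$ satisfies (G), with representation $\rho_f\oplus\chi^{k_n-n}\oplus\chi^{n-k_n}$.

\subsection{Half-integral weight}
Let $\omega=\bigotimes\omega_q$ be the Weil representation on Schwartz functions of a row vector of length $n$. Thus $n(b)$ multiplies $\phi(y)$ by $\psi(yb\,{}^ty)$, and a lift $\tilde m(a)$ of $m(a)$ sends $\phi(y)$ to
\[\chi_\psi(\tilde m(a))\,|\det a|^{1/2}\phi(ya),\]
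where $\chi_\psi$ is the usual genuine character. The $\OO$-valued functions on $(\AAA_f^p)^n$ are stable under $\widetilde G(\AAA_f^p)$. Such a function $\phi$ gives the theta constant
\[\theta(\phi)(Z)=\sum_{y\in\ZZ_{(p)}^n}\phi(y)\,{\bf e}(yZ\,{}^ty).\]

Let $\widetilde M$ be the module of genuine holomorphic forms of weight $\bk+\frac12$, fixed by $K_p$, all of whose $\widetilde G(\AAA_f^p)$-translates have $\OO$-integral Fourier coefficients. At each level it is finitely generated, because a form is determined by finitely many coefficients. Multiplication is an equivariant map
\begin{equation}\label{eq.product}
M_{\bk}(\OO)\otimes\omega\longrightarrow\widetilde M,\qquad F\otimes\phi\longmapsto F\,\theta(\phi).
\end{equation}

The group $\widetilde T(\QQ_q)$ is abelian, and twisting by $\chi_\psi^{-1}$ identifies its genuine modules with $T(\QQ_q)$-modules. We may therefore regard the normalized Jacquet module $J(V)$ along $U$ as a $T(\QQ_q)$-module, for representations of both $G_q$ and $\widetilde G_q$.

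Gan and Savin \cite{GS} attach to each irreducible genuine representation $\sigma_q$ a symplectic $L$-parameter of dimension $2n$. We need two of its properties.
\begin{itemize}
\item It is compatible with cuspidal supports. In particular, if $(\chi_1,\dots,\chi_n)$ occurs in $J(\sigma_q)$, then the semisimplified parameter is $\bigoplus_i(\chi_i\oplus\chi_i^{-1})$. If the semisimplified parameter is irreducible, then $\sigma_q$ is supercuspidal.
\item For each generic character of $U$, a tempered packet contains a member which is generic for that character.
\end{itemize}
Put $w=2k_1-1$, so that $w\le p-2$.

\begin{proposition}\label{prop.galois}
Let $\sigma$ be an irreducible genuine cuspidal representation of $\widetilde G(\AAA)$ which is unramified at $p$ and contains a holomorphic form of weight $\bk+\frac12$. Suppose that one of its local parameters is an irreducible representation of the Weil group. Then there is a representation $\rho_\sigma:\Gal(\bar\QQ/\QQ)\to\GSp_n(\bar\QQ_p)$ with multiplier $\chi^{-w}$ and the following properties.
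\begin{enumerate}
\item It is attached to a regular algebraic cuspidal representation of $\GL_{2n}(\AAA)$, and it is crystalline at $p$ with the distinct weights $\frac w2\pm(k_i-i+\frac12)$.
\item For $q\ne p$, its restriction to the Weil group at $q$ agrees, up to semisimplification, with the parameter of $\sigma_q$ twisted by $|\cdot|^{-w/2}$. It is unramified at $q$ if $q$ is odd and $\sigma_q$ is unramified.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite[Theorem 1.1]{GI}, $\sigma$ has an Arthur parameter. Its infinitesimal character is that of $\sigma_\infty$ (see \cite{Li}), namely $\{\pm(k_i-i+\frac12)\}$. No two of these numbers differ by $1$, so the parameter is generic. By \cite[Theorem 1.4]{GI} and \cite{Is}, each $\sigma_q$ lies in the corresponding local $L$-packet. The local hypothesis now shows that the parameter is a single cuspidal representation of $\GL_{2n}(\AAA)$ of symplectic type. Apply \cite[Theorem 2.1.1]{BLGGT}, together with \cite{BC} for the sign.
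\end{proof}

\section{Products with the Weil representation}

In this section $q\ne p$ is an odd prime and $R$ is one of $\OO$, $\kappa$, $\CC$. We write $T$ for $T(\QQ_q)$ and $\omega$ for $\omega_q$. Let $I\subset K_q$ be the Iwahori subgroup, $I_1$ its pro-$q$ radical, and $T_1=T\cap I_1$. Let $X_i\in T$ have $i$-th coordinate $q$ and all other coordinates $1$. Let $\Delta_q$ be the Sylow $p$-subgroup of $T(\FF_q)\subset T/T_1$.

For $\alpha\in(R^\times)^n$, we write $\mathcal I(\alpha)$ for the unramified principal series. We write $\UU(\alpha)$ for the largest quotient of $\ind_{K_q}^{G_q}R$ on which the spherical Hecke algebra acts with Satake parameter $\alpha$. Every representation generated by a spherical eigenvector with parameter $\alpha$ is a quotient of $\UU(\alpha)$.

\begin{lemma}\label{lem.iwahori}
Let $V$ be a smooth representation of $G_q$, or a genuine one of $\widetilde G_q$. Then $V^{I_1}\to J(V)^{T_1}$ is bijective. Hence $V^{I_1}$ is an $R[T/T_1]$-module, functorially in $V$.
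\end{lemma}
\begin{proof}
Let $x\in T$ strictly contract $U$. The operator $[I_1xI_1]$ corresponds, up to a unit, to the action of $x$ on $J(V)$. By Jacquet's argument, each element of the kernel is killed by a power of this operator, and each element of $J(V)^{T_1}$ is moved into the image by a power of $x$. So it suffices to show that $[I_1xI_1]$ is invertible.

By the braid relations, it is a product of an element of the compact torus and of operators $[I_1sI_1]$ with $s$ lifting a simple affine reflection. We have $[I_1sI_1][I_1s^{-1}I_1]=q+[I_1sI_1]c$, with $c$ in the group ring of the compact torus, and there is a similar relation on the other side. Since $q\in R^\times$, these operators are invertible.
\end{proof}

If $V$ is an irreducible unramified complex representation, then a Weyl-invariant Laurent polynomial in the $X_i$ acts on $V^{I_1}$ by its value at the Satake parameter. For a positive multiple $d$ of $p^2-1$ we put
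\[t=\prod_{i=1}^n(X_i^d-1)(X_i^{-d}-1).\]

\begin{proposition}\label{prop.filtration}
Let $R=\kappa$ or $\CC$. Let $\Pi$ be a smooth representation of $G_q$, or a genuine one of $\widetilde G_q$. Then $J(\Pi\otimes\omega)$ has a submodule
\[J_0\cong\Wh(\Pi)\otimes C_c^\infty(T)\]
with the following properties.
\begin{enumerate}
\item If all proper Jacquet modules of $\Pi$ vanish, then $J(\Pi\otimes\omega)=J_0$.
\item If $R=\kappa$ and $\Pi$ is a quotient of $\UU(\alpha)$ with $\alpha_i^d=1$ for all $i$, then a power of $t$ kills $J(\Pi\otimes\omega)/J_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We suppress twists by $\chi_\psi$ and by half-integral powers of absolute values. They do not change the module $C_c^\infty(T)$, and over $\kappa$ their values are $d$-th roots of unity.

Regard $\Pi\otimes\omega$ as the space of $\Pi$-valued Schwartz functions on $\QQ_q^n$, and let $\mathcal N=\{n(b)\}$. The group $\GL_n$ has two orbits on $\QQ_q^n$. The stabilizer of $(0,\dots,0,1)$ is the mirabolic subgroup $P_n$. Evaluation at $0$ therefore gives an exact sequence
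\[0\to\ind_{P_n}^{\GL_n}\tau\to(\Pi\otimes\omega)_{\mathcal N}\to\Pi_{\mathcal N}\to0,\]
where $\tau$ is the module of coinvariants of $\Pi$ for the character $n(b)\mapsto\psi(-b_{nn})$.

Filter $\tau$ by its derivatives $\tau^{(j)}$, $1\le j\le n$, as in \cite[Section 3]{BZ}; see \cite[Chapter III]{Vi} for coefficients in $\kappa$. Put $\tau^{(0)}=\Pi_{\mathcal N}$. By induction in stages, $(\Pi\otimes\omega)_{\mathcal N}$ has a filtration whose graded pieces are the parabolically induced representations
\[\tau^{(j)}\times\mathcal G_j\qquad(0\le j\le n).\]
Here $\mathcal G_j$ is the compactly induced Gelfand-Graev representation of $\GL_j$. The piece with $j=n$ is a subrepresentation, and $\tau^{(n)}=\Wh(\Pi)$.

Only the open Bruhat cell contributes to the Jacquet module of $\mathcal G_n$ along the Borel subgroup, so this Jacquet module is $C_c^\infty(T)$. This gives $J_0$. For $j<n$, the module $\tau^{(j)}$ is by definition a quotient of the Jacquet module of $\Pi$ for the Levi subgroup $\GL_{n-j}\times\Sp_j$. This proves (1).

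For (2), let $j<n$. The Jacquet module of $\tau^{(j)}$ along the Borel subgroup of $\GL_{n-j}$ is a quotient of the Jacquet module of $\UU(\alpha)$ for $L=\GL_1\times\Sp_{n-1}$. By the Iwasawa decomposition, the corresponding Jacquet module of $\ind_{K_q}^{G_q}\kappa$ is $\ind_{L(\ZZ_q)}^{L(\QQ_q)}\kappa$, and the Hecke algebra of $G_q$ acts on it through the Satake map to that of $L$. Hence the central element $X_1$ of $L$ satisfies
\[\prod_i(X_1-\alpha_i)(X_1-\alpha_i^{-1})=0\]
on the Jacquet module of $\UU(\alpha)$. By the geometric lemma, the Jacquet module of $\tau^{(j)}\times\mathcal G_j$ has a finite filtration, each piece of which is killed by a power of some $X_i^d-1$. This proves (2).
\end{proof}

\begin{corollary}\label{cor.modp}
Let $\Pi$ be as in Proposition \ref{prop.filtration} (2).
\begin{enumerate}
\item If $\Wh(\Pi)=0$, then a power of $t$ kills $(\Pi\otimes\omega)^{I_1}$.
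\item Let $\frn$ be a maximal ideal of $\kappa[T/T_1]$ with $t\notin\frn$. Then the localization $(\Pi\otimes\omega)^{I_1}_{\frn}$ is free over $\kappa[\Delta_q]$. In particular, each of its $\Delta_q$-invariant elements lies in the image of $\sum_{x\in\Delta_q}x$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Lemma \ref{lem.iwahori} and the isomorphism $J_0^{T_1}\cong\Wh(\Pi)\otimes\kappa[T/T_1]$.
\end{proof}

\begin{corollary}\label{cor.char0}
Let $R=\CC$, and suppose that $\Pi=\mathcal I(\alpha)$ is irreducible.
\begin{enumerate}
\item For every character $\eta$ of $T(\FF_q)$, there is a nonzero vector of $\Pi\otimes\omega$ on which $I$ acts by $\eta$.
\item Every irreducible genuine supercuspidal representation $\sigma$ with $\Wh(\sigma^\vee)\ne0$ embeds in $\Pi\otimes\omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\Wh(\Pi)\ne0$, the character $\eta$ occurs in $J_0^{T_1}$. This gives (1).

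By Proposition \ref{prop.filtration} (1), every character of $T$ is a quotient of $J(\sigma^\vee\otimes\omega)$. Frobenius reciprocity gives a nonzero map $\sigma^\vee\otimes\omega\to\Pi^\vee$, and hence a nonzero map $\Pi\otimes\omega\to\sigma$. The latter splits, because $\sigma$ is projective.
\end{proof}

\begin{lemma}\label{lem.irreducible}
Let $\alpha\in(\OO^\times)^n$. Suppose that the $2n+1$ elements $1,\alpha_i^{\pm1}$ are distinct in $\kappa$, and that no ratio of two of them equals $q$ in $\kappa$. Then $\mathcal I(\alpha)\otimes\kappa$ is irreducible, and $\UU(\alpha)\otimes\CC\cong\mathcal I(\alpha)\otimes\CC$.
\end{lemma}
\begin{proof}
Let $z$ be the value of a Weyl conjugate of $\alpha$ on a simple coroot. The corresponding intertwining operator is defined over $\OO$, since $1-z$ is a unit. Its composite with the operator in the opposite direction is the unit
\[\frac{(1-q^{-1}z)(1-q^{-1}z^{-1})}{(1-z)(1-z^{-1})}.\]
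So the principal series attached to all the Weyl conjugates of $\alpha$ are isomorphic.

These conjugates are distinct over $\kappa$. By Frobenius reciprocity, all of them occur in the Jacquet module of any nonzero subrepresentation $V$ of $\mathcal I(\alpha)\otimes\kappa$. The quotient by $V$ then has zero Jacquet module, and so it has no $I_1$-fixed vectors. Neither does its contragredient. That contragredient embeds in an unramified principal series, so it is zero by Lemma \ref{lem.iwahori}. This proves irreducibility.

Over $\CC$, both representations are generated by their $I$-fixed vectors, which form spaces of dimension $2^nn!$. The natural surjection is therefore an isomorphism.
\end{proof}

\section{Constant terms of twisted averages}

We recall the formula of Casselman and Shalika \cite{CS} in two forms. Let $\ell\ne p$. First, the Jacquet integral of the spherical vector of an unramified principal series is $\prod(1-\ell^{-1}z)$, where $z$ runs over the values of the inducing character on the positive coroots. Second (cf.\ \cite{FGKV}),
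\begin{equation}\label{eq.CS}
\Wh(\ind_{K_\ell}^{G_\ell}\OO)\text{ is free over the spherical Hecke algebra, with basis }[1_{K_\ell}].
\end{equation}
This holds over $\OO$ because the Hecke operators whose Satake transforms are the irreducible characters send $[1_{K_\ell}]$ to unit multiples of the natural basis.

Let $f$, $\delta$, $\Sigma$ and $\nu$ be as in the introduction. We take $E$ so large that it contains the Hecke eigenvalues and Fourier coefficients of $f$ and $[f]^{\bk}$. Put $F=\varpi^\delta[f]^{\bk}$.

\begin{proposition}\label{prop.constant}
For sufficiently large compact open subgroups $U_\ell\subset U(\QQ_\ell)$, put
\[F_\Sigma=\prod_{\ell\in\Sigma}P(U_\ell)\,F.\]
Then, for every $g\in\Sp_n(\ZZ)$, the Fourier coefficients of $F_\Sigma|g$ of singular index are divisible by $\varpi^\nu$.
\end{proposition}
\begin{proof}
Put $G_\Sigma=\prod_{\ell\in\Sigma}G_\ell$, and define $G'_\Sigma\supset K'_\Sigma$ in the same way for $G'=\Sp_{n-1}$. Let $\Phi$ be the Siegel operator attached to the standard parabolic subgroup with Levi factor $\GL_1\times G'$. The function $g\mapsto\Phi(gF)$ on $G_\Sigma$ transforms under $\GL_1$ by $|\cdot|^{k_n}$. It is therefore the spherical vector with value $\varpi^\delta f$ at $1$ in the normalized induction
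\[\Ind\bigl(|\cdot|^{m-1}\otimes M_{\bk'}(\OO)\bigr).\]

Let $\pi=\ind_{K'_\Sigma}^{G'_\Sigma}\OO$, and let $\varphi\in\Ind(|\cdot|^{m-1}\otimes\pi)$ be the spherical vector with value $1_{K'_\Sigma}$ at $1$. Only the open Bruhat cell contributes to the Whittaker coinvariants. So integration over that cell gives an isomorphism
\[\Wh\bigl(\Ind(|\cdot|^{m-1}\otimes\pi)\bigr)\cong\Wh(\pi),\]
which is functorial in $\pi$. By \eqref{eq.CS}, $[\varphi]$ corresponds to $C[1_{K'_\Sigma}]$ for an element $C$ of the spherical Hecke algebra of $G'_\Sigma$ over $\OO$.

To determine $C$, map $\pi$ to a complex principal series in general position, and divide the Jacquet integral for $G$ by that for $G'$. This shows that the Satake transform of $C$ is
\[\prod_{\ell\in\Sigma}(1-\ell^{-m})\prod_{i=1}^{n-1}(1-X_{i,\ell}\ell^{-m})(1-X_{i,\ell}^{-1}\ell^{-m}).\]

Thus $[\varphi]=[C\varphi']$ for some integral section $\varphi'$. For large $U_\ell$, the operator $\prod P(U_\ell)$ kills $\varphi-C\varphi'$. Now apply the map $\pi\to M_{\bk'}(\OO)$ which sends $1_{K'_\Sigma}$ to $\varpi^\delta f$. We find that $\Phi(gF_\Sigma)$ is divisible by $\varpi^\nu$ for all $g\in G_\Sigma$. Since $F_\Sigma$ is spherical outside $\Sigma$, and every singular index is $\GL_n(\ZZ)$-equivalent to one with zero first row, the assertion follows.
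\end{proof}

\section{Deformation rings}

Let $\ell\ne p$ be a prime, and let $S$ be a finite set of primes containing $p$ and $\ell$. Let
\[\bar\rho:\Gal(\bar\QQ/\QQ)\to\GSp_n(\FF),\]
with $\FF$ finite, be the reduction of a representation $\rho_\sigma$ as in Proposition \ref{prop.galois} which is unramified outside $S\setminus\{\ell\}$. Let $\frg$ be the Lie algebra of $\Sp_n$ over $\FF$. We assume the following.
\begin{itemize}
\item[(B)] There is $\tilde\gamma\in\Gal(\bar\QQ/\QQ(\mu_{p^\infty}))$ such that $\gamma=\bar\rho(\tilde\gamma)$ has $2n$ distinct eigenvalues in $\FF$. The normal subgroup of the image of $\bar\rho$ generated by $\gamma$ acts absolutely irreducibly on $\FF^{2n}$ and on $\frg$.
\end{itemize}

All lifts will have multiplier $\chi^{-w}$. For $v\in S$, let $R_v$ be the reduced $p$-torsion-free quotient of the local lifting ring over $W(\FF)$ which classifies
\begin{itemize}
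\item the crystalline lifts with the weights of Proposition \ref{prop.galois}, if $v=p$;
\item the unramified lifts, if $v=\ell$;
\item all lifts, otherwise.
\end{itemize}
By \cite[Theorem A]{BG}, $R_v/p$ has dimension $\dim\frg$ for $v\ne p$, and $R_p/p$ has dimension $\dim\frg+n^2$.

Call a finite set $Q$ of primes outside $S$ \emph{admissible} if, for all $q\in Q$, we have $q\equiv1\pmod p$ and $\bar\rho(\Frob_q)$ is conjugate to $\gamma$. Let $R_Q$ be the ring of deformations of $\bar\rho$ which are unramified outside $S\cup Q$ and of type $R_v$ at each $v\in S$.

At $q\in Q$ the universal deformation $\rho$ is a sum of characters. Their restrictions to inertia make $R_Q$ an algebra over $W(\FF)[\Delta_Q]$, where $\Delta_Q=\prod_{q\in Q}\Delta_q$. The quotient of $R_Q$ by the augmentation ideal is $R_\emptyset$. The element
\[{\bf N}_Q=\sum_{x\in\Delta_Q}x\in R_Q\]
does not depend on the ordering of these characters. With $d$ as in Section 3, put
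\[t_\ell=\det\bigl(\ell^{-wd/2}\rho(\Frob_\ell)^d-1\bigr)\in R_Q.\]

\begin{proposition}\label{prop.TW}
For every $a\ge1$ there is an admissible set $Q$ such that ${\bf N}_Q\in(p,t_\ell^a)R_Q$.
\end{proposition}
\begin{proof}
\emph{Step 1: $R_\emptyset$ is finite over $W(\FF)$.} Restrict $\bar\rho$ to an imaginary quadratic field in which $S$ splits and which is linearly disjoint from $\QQ(\bar\rho,\mu_p)$. The restriction is polarized and automorphic, and it remains irreducible after adjoining $\mu_p$. Our local condition at $p$ is in the Fontaine-Laffaille range, so it is potentially diagonalizable.

Since $p>2(2n+1)$, \cite[Theorem 4.4.1]{BLGGT} shows that every choice of irreducible components of the local lifting rings, of this type at $p$, carries an automorphic lift. By \cite[Theorem 2.3.2]{BLGGT}, the polarized deformation ring for such a choice is finite over $W(\FF)$. There are finitely many choices, and restriction induces a finite map of deformation rings (cf.\ \cite[Lemma 1.2.3]{BLGGT}). This proves the claim.

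\emph{Step 2: choice of primes.} Let $\mathcal H$ be the group of classes in $H^1(\QQ,\frg(1))$ unramified outside $S$, and fix $h\ge\max(n,\dim\mathcal H)$. We claim that for each $b\ge1$ there is an admissible set $Q_b$ of $h$ primes congruent to $1$ modulo $p^b$, such that $\mathcal H$ injects into $\prod_{q\in Q_b}H^1(\QQ_q,\frg(1))$.

Put $L_b=\QQ(\bar\rho,\mu_{p^b})$. By (B), the group $\Gal(L_b/\QQ(\mu_{p^b}))$ is an absolutely irreducible subgroup of $\GL_{2n}(\FF)$. Since $p>2(2n+1)$, its $H^0$ and $H^1$ with values in $\frg$ vanish \cite{GHTT}. So a cocycle $z$ representing a nonzero class of $\mathcal H$ is nonzero on $\Gal(\bar\QQ/L_b)$, and by (B) its values there span $\frg$. Hence
\[z(x\tilde\gamma)=z(x)+z(\tilde\gamma)\notin(\gamma-1)\frg\]
for some $x\in\Gal(\bar\QQ/L_b)$. A prime whose Frobenius is close to $x\tilde\gamma$ detects $z$. The claim follows from Chebotarev's theorem.

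\emph{Step 3: dimension count.} Let $Q=Q_b$ and $j=|S|\dim\frg$. Adding frames at the places of $S$ replaces $R_Q$ by $R_Q[[y_1,\dots,y_j]]$. This ring is an algebra over $R^{\rm loc}=\widehat\bigotimes_{v\in S}R_v$.

We compute its relative tangent space by the Greenberg-Wiles formula. The dual Selmer group vanishes by Step 2. Each $q\in Q$ contributes $\dim H^0(\QQ_q,\frg(1))=n$. The real place contributes $-n^2$, because the multiplier is odd. So $R_Q[[y]]$ is a quotient of $R^{\rm loc}[[x_1,\dots,x_{nh-n^2}]]$.

The ring $R_\ell/p$ is the completed local ring at a point of a coset of $\Sp_n$ in $\GSp_n$. It is a domain, and $t_\ell$ is a nonzero element of it. Therefore the ring
\[B=R^{\rm loc}[[x_1,\dots,x_{nh-n^2}]]/(p,t_\ell^a),\]
which is independent of $b$, has dimension at most $D-1$, where $D=j+nh$.

Suppose that ${\bf N}_Q\ne0$ in $A=R_Q/(p,t_\ell^a)$. The element ${\bf N}_Q$ spans the socle of $\FF[\Delta_Q]$, so $\FF[\Delta_Q]\to A$ is injective. It splits as a map of modules, because $\FF[\Delta_Q]$ is self-injective.

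Let $\mathfrak b$ be the maximal ideal of $\FF[\Delta_Q][[y]]$. The ring $A[[y]]/\mathfrak b$ is a quotient of $R_\emptyset/p$. By Step 1, there is an integer $c$, independent of $b$, such that $\mathfrak bA[[y]]$ contains the $c$-th power of the maximal ideal. For $i\le p^b$ we get
\[\binom{i+D-1}{D}=\dim_\FF\FF[\Delta_Q][[y]]/\mathfrak b^i\le\dim_\FF A[[y]]/\mathfrak b^i\le\dim_\FF B/\mathfrak m_B^{ci}.\]
The right side is $O(i^{D-1})$, uniformly in $b$. This is impossible for $i=p^b$ with $b$ large.
\end{proof}

\section{Non-vanishing of twisted averages}

\begin{theorem}\label{th.nonvanishing}
Let $\bk$ be regular and $p>2k_1$. Let $F\in M_{\bk}(\OO)$ be an eigenform of level $N$ which satisfies {\rm(G)} and is nonzero modulo $\varpi$. It need not be cuspidal. Let $\ell\nmid2Np$ be a prime. Then
\[P(U_0)F\not\equiv0\pmod\varpi\]
for every compact open subgroup $U_0\subset U(\QQ_\ell)$.
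\end{theorem}

The only information about $\bar\rho_F$ that we need comes from the weight.

\begin{lemma}\label{lem.generic}
There is $g_0\in\Gal(\bar\QQ/\QQ)$ such that the eigenvalues of $\bar\rho_F(g_0)$ are distinct and no ratio of two of them equals $\bar\chi(g_0)^{\pm1}$.
\end{lemma}
\begin{proof}
Let $g_0$ lie in an inertia group at $p$ and generate its tame quotient. Let $h_1,\dots,h_{2n+1}$ be the Hodge-Tate weights. By Fontaine-Laffaille theory \cite{FL}, there is a permutation $s$ of the indices, of order $e$ say, such that the eigenvalues are
\[\lambda_i=\zeta^{\sum_{a=0}^{e-1}h_{s^a(i)}p^a}.\]
Here $\zeta$ generates $\FF_{p^e}^\times$, and $\bar\chi(g_0)=\zeta^{1+p+\dots+p^{e-1}}$.

Suppose that $\lambda_i/\lambda_j=\bar\chi(g_0)^\epsilon$ with $i\ne j$ and $|\epsilon|\le1$. Then $p^e-1$ divides $\sum_a(h_{s^a(i)}-h_{s^a(j)}-\epsilon)p^a$. Each coefficient has absolute value at most $2k_1-1\le p-2$. So the sum is zero, and then so is each coefficient. This gives $h_i-h_j=\epsilon$, which contradicts the regularity of $\bk$.
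\end{proof}

We now prove the theorem. We may enlarge $E$ freely. Let $d$ be a common multiple of $p^2-1$ and of the order of the image of $\bar\rho_F$.

\subsection{Two auxiliary primes}
Let $S_0$ be the set of primes dividing $2Np\ell$. Let $L_0$ be the compositum of $\QQ(\bar\rho_F,\mu_p)$ and of all number fields of degree at most $2n$ unramified outside $S_0$. By Hermite's theorem it is a finite Galois extension of $\QQ$.

Choose a prime $r\equiv1\pmod{2n}$ with $r>5^{n+1}$, $r\nmid d$ and $r\notin S_0$. The field $\QQ(\mu_r)$ is linearly disjoint from $L_0$. So there are primes $q_1,q_2\notin S_0$ such that
\begin{itemize}
\item $\Frob_{q_1}$ and $\Frob_{q_2}$ are both conjugate to $g_0$ in $\Gal(L_0/\QQ)$;
\item $q_1$ has order $2n$ modulo $r$, and $q_2\equiv1\pmod r$.
\end{itemize}

Take a tame character of the multiplicative group of the unramified extension of $\QQ_{q_1}$ of degree $2n$, which has order $r$ on the units and sends $q_1$ to $-1$. It induces an irreducible symplectic representation $\varphi_1$ of the Weil group (cf.\ \cite{KLS}). Inertia acts on $\varphi_1$ through a group of order $r$, by $2n$ distinct characters which Frobenius permutes cyclically. In particular, $\varphi_1$ stays irreducible modulo $\varpi$. Let $\sigma_1$ be a supercuspidal representation of $\widetilde G_{q_1}$ with parameter $\varphi_1$ and with $\Wh(\sigma_1^\vee)\ne0$.

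Let $\eta_0$ be a character of $\FF_{q_2}^\times$ of order $r$, and put $\eta=(\eta_0^{5},\eta_0^{5^2},\dots,\eta_0^{5^n})$. Call a vector \emph{special} if it is $\sigma_1$-isotypic under $\widetilde G_{q_1}$ and the Iwahori subgroup at $q_2$ acts on it by $\eta$. A special automorphic form is cuspidal, because $\sigma_1$ is supercuspidal. Put $S=S_0\cup\{q_1,q_2\}$.

\subsection{A special product}
Let $\Lambda=\OO[G_{q_1}\times G_{q_2}]F$. By Lemmas \ref{lem.generic} and \ref{lem.irreducible}, $\Lambda\otimes E$ is a tensor product of two irreducible principal series. Their standard lattices have irreducible reduction, so they are generated by their spherical vectors. Hence $\Lambda$ is the tensor product of these lattices, and $\Lambda/\varpi$ is irreducible. Since $F\not\equiv0$, we conclude that
\begin{equation}\label{eq.saturated}
\Lambda/\varpi\longrightarrow M_{\bk}(\OO)/\varpi\quad\text{is injective.}
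\end{equation}

By Corollary \ref{cor.char0} there is a nonzero special vector
\[u\in\Lambda\otimes\omega_{q_1}\otimes\omega_{q_2},\]
and we scale it so that it is not divisible by $\varpi$. Regard $u$ as a $\Lambda$-valued Schwartz function on $\QQ_{q_1}^n\times\QQ_{q_2}^n$. By \eqref{eq.saturated} and density, there is $x\in\ZZ[1/q_1q_2]^n$ such that the modular form $u(x)$ has a Fourier coefficient, of index $A_0$ say, which is nonzero modulo $\varpi$.

At the prime $2$ take the characteristic function of $x+2^i\ZZ_2^n$, and at all remaining primes $q$ take that of $\ZZ_q^n$. The map \eqref{eq.product} then produces the special form
\[v=\sum_y u(y)\,{\bf e}(yZ\,{}^ty)\in\widetilde M.\]
Here $y$ runs over $x+2^i(q_1q_2)^{-c}\ZZ^n$, where $c$ depends only on the support of $u$. If $i$ is large, then no $y\ne x$ contributes to the coefficient of index $A_0+{}^txx$, because $A_0+{}^txx-{}^tyy$ has negative trace. We fix such an $i$. Then
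\[v\notin\varpi\widetilde M,\]
and $v$ is spherical at $p$, at $\ell$ and outside $S$.

For a finite set $Q$ of primes outside $S$, let $M_Q\subset\widetilde M$ consist of the special forms which have level $I_1$ at the primes of $Q$ and the same level as $v$ elsewhere. It is a finitely generated saturated submodule, and it contains $v$. Its elements are sums of vectors in cuspidal representations $\sigma$ to which Proposition \ref{prop.galois} applies.

For $q\notin S\cup Q$, the operator $q^{w/2}\sum_i(X_i+X_i^{-1})$ of Lemma \ref{lem.iwahori} acts on the $\sigma$-component by $\mathrm{tr}\,\rho_\sigma(\Frob_q)$, and so it preserves $M_Q$. These operators decompose $M_Q$ into summands $M_{Q,\bar\rho}$ indexed by residual representations. Fix $\bar\rho$ such that the component $v_{\bar\rho}\in M_{\emptyset,\bar\rho}$ is nonzero modulo $\varpi$.

\subsection{The residual image}
\begin{lemma}\label{lem.big}
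The representation $\bar\rho$ satisfies {\rm(B)}, with an element $\gamma$ whose eigenvalues are primitive $r$-th roots of unity.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the image of $\bar\rho$, acting on $V=\kappa^{2n}$. The decomposition group at $q_1$ acts irreducibly on $V$. The image of inertia at $q_2$ is generated by an element $\gamma$ with eigenvalues $\zeta^{\pm5^i}$, where $\zeta$ has order $r$. The decomposition group at $q_2$ preserves each eigenline of $\gamma$.

Let $T_\gamma\subset\Sp_n$ be the maximal torus containing $\gamma$. Since $r>5^{n+1}$, distinct weights of $T_\gamma$ on $V$ take distinct values on $\gamma$, and the same holds on $\frg$. So every $\gamma$-stable subspace of $V$ or of $\frg\otimes\kappa$ is $T_\gamma$-stable. Let $\mathcal G$ be the connected algebraic group generated by the $\Gamma$-conjugates of $T_\gamma$. It suffices to prove that $\mathcal G=\Sp_n$.

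The group $\Gamma$ is irreducible and normalizes $\mathcal G$. Hence $V$ is a direct sum of irreducible $\mathcal G$-modules $V_1,\dots,V_b$. Each is a sum of weight lines of $T_\gamma$, and $\Gamma$ permutes them. The inertia groups at $q_1$ and $q_2$ have images of prime order $r>2n$, so they fix each $V_i$. The permutation action therefore factors through $\Gal(L_0/\QQ)$.

Now $\Frob_{q_1}$ permutes the $V_i$ transitively, whereas $\Frob_{q_2}$ fixes each of them. These two elements are conjugate in $\Gal(L_0/\QQ)$, so $b=1$.

Thus $\mathcal G$ is irreducible, hence reductive, and it contains a maximal torus of $\Sp_n$. Since $p\ne2$, its roots form a closed subsystem of $C_n$, which is a sum of systems of types $A$ and $C$. Its Weyl group is transitive on the weights of $V$. The only such subsystem is $C_n$ itself.
\end{proof}

\subsection{Proof of Theorem \ref{th.nonvanishing}}
Suppose that $P(U_0)F\equiv0$ for some $U_0$. Let $\Pi$ be the representation of $G_\ell$ generated by $F$ modulo $\varpi$. By \eqref{eq.CS}, $\Wh(\Pi)$ is spanned by the class of $F$, so $\Wh(\Pi)=0$. By Corollary \ref{cor.modp} (1), there is an $a$ such that $t^a$, acting at $\ell$, kills the spherical vector of $\Pi\otimes\omega_\ell$. The map \eqref{eq.product} is equivariant, and translations at other primes commute with $G_\ell$. We therefore have the following.
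\begin{itemize}
\item[($*$)] Let $F'\in\OO[G(\AAA_f^{p\ell})]F$, and let $\phi$ be an $\OO$-valued Schwartz function whose component at $\ell$ is the characteristic function of $\ZZ_\ell^n$. Then $t^a$, acting at $\ell$, kills $F'\theta(\phi)$ modulo $\varpi$.
\end{itemize}

By Lemma \ref{lem.big} we may choose $Q$ as in Proposition \ref{prop.TW} for this $a$. Decompose $M_{Q,\bar\rho}$ under the algebra $\bigotimes_{q\in Q}\OO[T(\QQ_q)/T_1]$. Choose a summand $M$, belonging to a tuple of maximal ideals $(\frn_q)_{q\in Q}$, in which the component $v_M$ of $v$ is nonzero modulo $\varpi$.

The representations $\rho_\sigma$ occurring in $M$ define points of $R_Q$. The ring $R_Q$ is topologically generated by traces of Frobenius elements, because $\bar\rho$ is absolutely irreducible and $\frg$ is a direct summand of its adjoint representation. Hence $R_Q$ acts on $M$. Comparing scalars on each $\sigma$-component by means of Proposition \ref{prop.galois} (2), we obtain three facts.
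\begin{enumerate}
\item The element $t_\ell\in R_Q$ acts as the operator $t$ at $\ell$.
\item The element ${\bf N}_Q\in R_Q$ acts as the sum of the elements of $\Delta_Q\subset\prod_{q\in Q}T(\FF_q)$.
\item Modulo $\frn_q$, each $X_i$ is an eigenvalue of $\pm\gamma$. Since $r\nmid d$, we have $t\notin\frn_q$.
\end{enumerate}
By (1), (2) and the choice of $Q$,
\begin{equation}\label{eq.kill}
{\bf N}_Q\,v'=0\quad\text{for every }v'\in M/\varpi\text{ with }t_\ell^av'=0.
\end{equation}

For $q\in Q$, let $\UU_q$ be the module $\UU(\alpha)$ over $\OO$ attached to the Satake parameter of $F$ at $q$. All the forms $u(y)$ are spherical at $q$ with this parameter. Translating them at the primes of $Q$, and varying the Schwartz function there, we obtain a map
\[\bigotimes_{q\in Q}(\UU_q\otimes\omega_q)^{I_1}\longrightarrow M_Q\longrightarrow M.\]
It commutes with the tori at $Q$, and it sends the product of the spherical vectors to $v_M$.

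Reduce this map modulo $\varpi$; taking invariants under the pro-$q$ group $I_1$ commutes with reduction. By ($*$), the image is killed by $t_\ell^a$. The map extends to the localizations at the $\frn_q$, with the same image, because elements outside $\frn_q$ act invertibly on the finite-dimensional space $M/\varpi$.

The spherical vector at $q$ is fixed by $\Delta_q$. By (3) and Corollary \ref{cor.modp} (2), it lies in the image of $\sum_{x\in\Delta_q}x$ after localization. Hence
\[v_M\equiv{\bf N}_Q\,v'\pmod\varpi\]
for some $v'\in M/\varpi$ killed by $t_\ell^a$. By \eqref{eq.kill} we get $v_M\equiv0$, a contradiction. \qed

\section{Main results}

Let $n\ge2$, and let $\bk$ be regular with $k_n$ even. Put $m=k_n-n+1$. Let $f$, $[f]^{\bk}$ and $\delta$ be as in the introduction. Let $\Sigma$ be a nonempty finite set of odd primes different from $p$, and put
\[\nu=\delta+\sum_{\ell\in\Sigma}\ord_\varpi L_\ell(\ell^{-m},f,\St).\]
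This is finite, since $f$ is tempered. Let $\mathbb T^\Sigma$ be the tensor product of the spherical Hecke algebras of $G_q$ over $\OO$ for $q\notin\Sigma\cup\{p\}$. Let $\lambda:\mathbb T^\Sigma\to\OO$ be the system of eigenvalues of $[f]^{\bk}$.

\begin{theorem}\label{th.main}
Let $p>c(\bk)$. Then there are an integer $N$ whose prime factors lie in $\Sigma$, and a cusp form $H_0\in M_{\bk}(\OO)$ of level $N$, such that $H_0\not\equiv0\pmod\varpi$ and
\[H_0|h\equiv\lambda(h)H_0\pmod{\varpi^\nu}\qquad\text{for all }h\in\mathbb T^\Sigma.\]
\end{theorem}
\begin{proof}
If $\nu=0$, the assertion only says that there are nonzero cusp forms of weight $\bk$ at a sufficiently deep level, which is well known. So assume $\nu>0$.

The form $F=\varpi^\delta[f]^{\bk}$ is nonzero modulo $\varpi$ and satisfies (G). Choose the groups $U_\ell$ as in Proposition \ref{prop.constant}, and apply the operators $P(U_\ell)$ to $F$ one at a time. At each stage we have an eigenform satisfying (G), whose level is supported on the primes already used. By Theorem \ref{th.nonvanishing} and induction, $F_\Sigma\not\equiv0\pmod\varpi$.

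By Propositions \ref{prop.constant} and \ref{prop.lift}, there is a cusp form $H_0$ with level supported on $\Sigma$ such that $H_0\equiv F_\Sigma\pmod{\varpi^\nu}$. The algebra $\mathbb T^\Sigma$ preserves integrality and acts on $F_\Sigma$ by $\lambda$. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor.main}
Let $p>c(\bk)$, and let $\ell\ne p$ be an odd prime such that $\varpi$ divides $L_\ell(\ell^{-m},f,\St)$. Then there is a tempered cuspidal eigenform $H$ of degree $n$, weight $\bk$ and $\ell$-power level such that
\[L_q(X,H,\St)\equiv L_q(X,f,\St)(1-q^{k_n-n}X)(1-q^{n-k_n}X)\]
modulo the maximal ideal of $\bar\ZZ_p$, for all primes $q\ne\ell,p$. The same holds with $\Sigma$ in place of $\{\ell\}$ whenever $\nu>0$.
\end{corollary}
\begin{proof}
By Theorem \ref{th.main}, $\lambda$ modulo $\varpi$ factors through the image of $\mathbb T^\Sigma$ in the endomorphisms of the cusp forms of weight $\bk$ and level $N$. This image is a finite flat $\OO$-algebra. So the resulting maximal ideal contains a prime ideal of residue characteristic zero, and this prime ideal belongs to an eigenform $H$. The form $H$ is tempered because $\bk$ is regular.
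\end{proof}

\begin{corollary}
Let $p>c(\bk)$ and $b\ge1$. For every $f$ as above and every prime $\ell\equiv1\pmod{p^b}$, the eigenvalues of $[f]^{\bk}$ occur modulo $p^b$ on a cusp form of weight $\bk$ and $\ell$-power level which is nonzero modulo $\varpi$.
\end{corollary}
\begin{proof}
The number $L_\ell(\ell^{-m},f,\St)$ is divisible by $1-\ell^{-m}$.
\end{proof}

\begin{remark}
Let $n=2$, so that $f=\sum a(i,f){\bf e}(iz)$ is a primitive elliptic cusp form of weight $k_1$. The hypothesis of Corollary \ref{cor.main} then says that either $\ell^{k_2-1}\equiv1$ or
\[a(\ell,f)\equiv\pm\bigl(\ell^{(k_1-k_2)/2}+\ell^{(k_1+k_2)/2-1}\bigr)\pmod\varpi.\]
The resulting form $H$ has weight $\det^{k_2}\otimes\,\mathrm{Sym}^{k_1-k_2}$.
\end{remark}

\end{document}
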